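\documentclass[amssymb,amsmath,nobibnotes,aps,prl,twocolumn]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exponential spectral lines and oscillon mobility in Faraday ripples scattered by a random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the spectral line of disordered Faraday ripples, and the mobility of their oscillons, from the dynamics of weakly damped waves on a slow random flow. From the resulting kinetic equations we prove, for any ratio of scattering to damping, that the line is unique and has purely exponential wings. Their slope is given by an explicit equation containing only the damping rate and the spectrum of the flow. The shape of the oscillons does not enter. The curvature-weighted r.m.s. speed of oscillons is $1.50$ times the width of the in-phase line divided by the wave number. A steady flow raises the parametric threshold but leaves the oscillons at rest.
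\end{abstract}

\maketitle

A vertically shaken liquid develops surface ripples at half the driving frequency \cite{Faraday}. Near onset they form regular patterns, whose selection is well understood \cite{Cross,Chen}. In water driven more strongly, the pattern gives way to an irregular array of oscillating humps, and the lines of the frequency spectrum acquire exponential wings \cite{Punzmann}.

Shats, Xia and Punzmann \cite{Shats} identified the humps as oscillons and related the line width to their horizontal mobility. They fitted the line by $\mathrm{sech}^2[b(f-f_0/2)]$, where $f_0$ is the driving frequency, and attributed this form to the passage of sech-shaped oscillons through the observation point. Later experiments tracked the oscillons \cite{Xia} and revealed turbulent horizontal flows under the ripples \cite{Kameke,Francois13}. Francois \textit{et al.} \cite{Francois15} found that the oscillon speed is tied to the speed of this flow and accounts for the broadening, and noted that a theory of the oscillon motion was lacking. Neither the slope of the wings nor the mobility follows from the passage argument. Even the exponential form is fragile, as it is for pulse trains with distributed durations \cite{Garcia}. A sech profile of width $\ell$ passing at speed $v$ contributes $\exp(-\pi\ell|\Omega|/v)$ at a large offset $\Omega$ from the line center. Averaging with a weight $\exp(-v^2/2v_0^2)$ turns this, by Laplace's method, into $\exp[-\frac32(\pi\ell|\Omega|/v_0)^{2/3}]$, up to a power of $\Omega$.

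In this Letter we show that the exponential wings follow from the wave dynamics, with no assumption about the profile or the velocity statistics of oscillons. We calculate their slope from the spectrum of the flow. We also derive the oscillon profile and speed, and show that unsteadiness of the flow is what sets the oscillons in motion. The kinetic equations are obtained at leading order in a small parameter by standard multiple-scattering theory. The existence and uniqueness of the line, and the law of its wings, are then proved from these equations without further approximation.

We consider deep water in an effective gravity $g+a\sin2\omega_0t$, with $\omega_0=\pi f_0$. The resonant wave number $k_0$ is fixed by $\omega_k=\omega_0$, where $\omega_k^2=gk+(\sigma/\rho)k^3$. We denote the group velocity by $c$, the detuning by $\delta=\omega_k-\omega_0\simeq c(k-k_0)$, the amplitude damping rate by $\gamma$, and the pump rate by $\mu=ak_0/4\omega_0$. The water carries a horizontal, divergence-free flow $\mathbf U$ with eddies comparable to the wavelength. We treat this flow as given: Gaussian with zero mean, stationary, and horizontally homogeneous and isotropic.

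The small parameter $\varepsilon$ is the ratio to $k_0c$ of the largest of $\gamma$, $\mu$, the eddy frequency, and the scattering rate $\Gamma\sim k_0U^2/c$. The ratios between these four rates are arbitrary. For water at $f_0=60$ Hz, $k_0=7.3$ cm$^{-1}$ and $k_0c\approx245$ s$^{-1}$. The peak-to-peak acceleration $1.2g$ used in Ref.~\cite{Shats} gives $\mu\approx6$ s$^{-1}$, and a flow of 1 cm/s has $k_0U\approx7$ s$^{-1}$. Thus $\varepsilon$ is a few percent, and a wave crosses many eddies before it is damped.

The coupling of waves to such a flow \cite{Phillips,Gallet} follows from the kinetic energy $\frac12\int|\partial_t\bm\xi+\mathbf U\cdot\nabla\bm\xi|^2dV$ of a fluid displacement $\bm\xi$ \cite{Frieman}. We substitute potential modes $\bm\xi_{\mathbf k}=\eta_{\mathbf k}(i\mathbf k/k,1)e^{i\mathbf k\cdot\mathbf r+kz}$ with $k\simeq k_0$, where $\eta$ is the elevation. To first order in $\mathbf U$ the energy becomes $|(\partial_t+\mathcal U)\eta|^2/2k_0$, with
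\begin{equation}
\mathcal U_{\mathbf{kk}'}=i\,\mathbf k\cdot\bar{\mathbf U}_{\mathbf k-\mathbf k'}\cos^2\frac\varphi2,\quad
\bar{\mathbf U}=2k_0\!\int_{-\infty}^0\!\!\mathbf Ue^{2k_0z}dz .
\label{vertex}
\end{equation}
Here $\varphi$ is the angle between $\mathbf k$ and $\mathbf k'$. Terms quadratic in $\mathbf U$ only shift $k_0$ at leading order. The elevation therefore obeys
\[
(\partial_t+\mathcal U)^2\eta+2\gamma\partial_t\eta+(\omega_k^2+ak\sin2\omega_0t)\eta=0 .
\]
Writing $\eta=p\cos\omega_0t+q\sin\omega_0t$ and averaging over the fast oscillation gives
\begin{equation}
\begin{split}
(\partial_t+\mathcal U+\gamma-\mu)\,p&=\delta\,q,\\
(\partial_t+\mathcal U+\gamma+\mu)\,q&=-\delta\,p .
\end{split}
\label{pq}
\end{equation}
Above threshold, weak nonlinearity shifts $\delta$, adds to $\gamma$ and screens the pump until Eqs.~(\ref{pq}) are marginally stable \cite{ZLS}. Below, $\gamma$ and $\mu$ denote these effective values. We assume that scattering of waves by one another is slow compared with scattering by the flow.

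For $\varepsilon\to0$, diagrams with crossed flow correlators are negligible. The mean response $G$ and the spectral matrix $C$ of $(p,q)$ then obey the self-consistent Born and ladder equations \cite{Akkermans},
\[
G^{-1}=G_0^{-1}+\langle\mathcal UG\,\mathcal U^\dagger\rangle,\qquad
C=G\langle\mathcal UC\,\mathcal U^\dagger\rangle G^\dagger ,
\]
where $G_0$ is the response without flow. Let $E(\kappa,\nu)$ be the wave number--frequency spectrum of $\bar{\mathbf U}$, with $\int_0^\infty d\kappa\int d\nu\,E=\langle\bar U^2\rangle/2$. On the resonant circle $\kappa=2k_0|\sin(\varphi/2)|$, and the mean square of the vertex (\ref{vertex}) is $k_0^2\cos^6(\varphi/2)E/\pi\kappa$. With $d^2k'=k_0\,d\varphi\,d\delta/c$, both averages reduce to $\Gamma w*\int(\cdot)\,d\delta/\pi$. The star denotes convolution in frequency, and
\begin{equation}
\Gamma w(\nu)=\frac{2k_0^2}{c}\int_0^{2k_0}\!\Big(1-\frac{\kappa^2}{4k_0^2}\Big)^{5/2}E(\kappa,\nu)\frac{d\kappa}{\kappa},
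\label{w}
\end{equation}
with $\int w\,d\nu=1$. The even function $w$ is the distribution of the frequency change in one scattering event. We assume that it is smooth and positive, and that $w$ and $w'$ decay faster than any exponential, as they do for a Gaussian.

After a constant shift of $\delta$ is absorbed into $k_0$, the response at frequency $\Omega$ is
\[
G=\begin{pmatrix}A&-\delta\\ \delta&B\end{pmatrix}^{-1}\!\!=\frac1{s^2+\delta^2}\begin{pmatrix}B&\delta\\-\delta&A\end{pmatrix},
\]
where $s^2=AB$ and $s_r\equiv\mathrm{Re}\,s>0$. Its integral is $\int G\,d\delta/\pi=\mathrm{diag}(e^\theta,e^{-\theta})$, and the Born equation becomes
\begin{equation}
\begin{split}
A&=\gamma-\mu-i\Omega+\Gamma w*e^{\theta},\\
B&=\gamma+\mu-i\Omega+\Gamma w*e^{-\theta},\\
s&=e^{\theta}A=e^{-\theta}B,\qquad\theta=x+iy .
\end{split}
\label{born}
\end{equation}
Let $P(\Omega)$ and $Q(\Omega)$ be the one-point spectra of $p$ and $q$. The integrals of $1/|s^2+\delta^2|^2$ and $\delta^2/|s^2+\delta^2|^2$ over $d\delta/\pi$ are $1/2|s|^2s_r$ and $1/2s_r$. The ladder equation thus gives
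\begin{equation}
2s_rP=\Gamma\,(e^{2x}\,w*P+w*Q),\qquad Q=e^{-2x}P .
\label{PQ}
\end{equation}
With $P=e^xm$ it takes the symmetric form
\begin{equation}
s_r\,m(\Omega)=\Gamma\!\int\! w(\Omega-\Omega')\cosh(x+x')\,m(\Omega')\,d\Omega',
\label{ladder}
\end{equation}
where $x'=x(\Omega')$. The observed line is $S=P+Q=2m\cosh x$. The surface gradient has the same line shape, since $k\simeq k_0$.

Our main result concerns Eqs.~(\ref{born}) and (\ref{ladder}). For any $\gamma,\Gamma>0$, the causal solution of Eq.~(\ref{born}) continues from $\mu=0$ to a finite threshold $\mu_c$, at which Eq.~(\ref{ladder}) first has a nonzero square-integrable solution. This solution is positive, even, and unique up to normalization. As $|\Omega|\to\infty$,
\begin{equation}
S(\Omega)\,e^{\beta|\Omega|}\to S_\infty,\qquad 0<S_\infty<\infty ,
\label{tail}
\end{equation}
where $\beta$ is the positive root of
\begin{equation}
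\int w(\nu)\cosh(\beta\nu)\,d\nu=1+\frac\gamma\Gamma .
\label{beta}
\end{equation}
The fitting parameter of Ref.~\cite{Shats} is therefore $b=\pi\beta$. For a Gaussian $w$ of variance $\bar\nu^2$, $\beta=[2\ln(1+\gamma/\Gamma)]^{1/2}/\bar\nu$. Physically, the pump supplies energy near the line center. Scattering makes this energy perform a random walk in frequency, and damping ends the walk at a constant rate.

We first establish the existence of the line, using units in which $\gamma=1$. We seek $\theta$ among functions analytic for $\mathrm{Im}\,\Omega>0$, continuous up to the real axis and vanishing at infinity. Define $\Lambda(\mu)$ as the least constant such that
\begin{equation}
\Gamma\!\iint\! w\cosh(x+x')\,m\,m'\,d\Omega\,d\Omega'\le\Lambda\!\int\! s_r\,m^2d\Omega
\label{Lambda}
\end{equation}
for all real $m$. At $\mu=0$ we have $\theta=0$, $s=\gamma+\Gamma-i\Omega$ and $\Lambda=\Lambda_0\equiv\Gamma/(\gamma+\Gamma)<1$. We show that the solution can be continued in $\mu$ as long as $\Lambda\le1$.

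Linearizing $e^\theta A-e^{-\theta}B=0$ with respect to $\theta$ gives $2s(1+T)$, where
\[
T\chi=\frac\Gamma s\int w(\Omega-\Omega')\cosh(\theta+\theta')\,\chi(\Omega')\,d\Omega' .
\]
By the maximum principle, $s_r>0$ also holds for $\mathrm{Im}\,\Omega>0$, so $1/s$ is analytic there. The operator $T$ is compact in the supremum norm, because $w$ is smooth and $1/s$ decays. A null vector of $1+T$ is $O(1/\Omega)$. Since $|\cosh(\theta+\theta')|\le\cosh(x+x')$, Eq.~(\ref{Lambda}) gives $\int|s||\chi|^2\le\int s_r|\chi|^2$. Hence $\chi$ vanishes at large $|\Omega|$, where $|s|>s_r$, and by analyticity it vanishes everywhere. The implicit function theorem then gives a unique local continuation, which preserves $\theta(-\Omega)=\theta(\Omega)^*$.

The solution also cannot become singular while $\Lambda\le1$. In Eq.~(\ref{Lambda}) take $m=e^{\pm x}/s_r$ on any unit interval $I$, and $m=0$ elsewhere. Using $\cosh(x+x')\ge\frac12e^{\pm(x+x')}$, we find
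\begin{equation}
\int_I\frac{e^{\pm2x}}{s_r}\,d\Omega\le\frac2{\Gamma w_1},\qquad w_1=\min_{|\nu|\le1}w(\nu).
\label{apriori}
\end{equation}
Let $Y$ be the supremum of $(w+|w'|)*e^{\pm x}$ over $\Omega$ and both signs. Put $M=(A+B)/2$ and $d=(B-A)/2$. Since $(s-M)(s+M)=-d^2$, we have $s_r\le|\mathrm{Re}\,M|+|d|\le1+\mu+2\Gamma Y$. The Cauchy--Schwarz inequality and Eq.~(\ref{apriori}) now yield
\begin{equation}
\Gamma Y^2\le c_w\,(1+\mu+2\Gamma Y),
\label{Y}
\end{equation}
where $c_w$ depends only on $w$. For bounded $\mu$, therefore, $A+i\Omega$ and $B+i\Omega$ are uniformly bounded together with their derivatives. It follows from $e^{2\theta}=B/A$ that $\theta=O(1/\Omega)$ uniformly.

Along any bounded sequence of such $\mu$, a subsequence of $A$ and $B$ converges locally uniformly. Suppose that $s_r$ vanished somewhere in the limit. Then $G^{-1}$ would be singular at a point of the real $(\delta,\Omega)$ plane. Being Lipschitz, it would make $\iint\mathrm{tr}\,GG^\dagger\,d\delta\,d\Omega$ diverge near that point. But
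\[
\int\mathrm{tr}\,GG^\dagger\,\frac{d\delta}\pi=\frac{1+\cosh2x}{s_r},
\]
so Eq.~(\ref{apriori}) and Fatou's lemma exclude this. Thus $e^\theta=s/A$ converges uniformly, and the limit is again a regular solution.

The continuation must stop at a finite $\mu$ with $\Lambda=1$. Indeed, $A(0)$ is real and never zero, so it stays positive. This requires $\mu<1+\Gamma Y$, whereas Eq.~(\ref{Y}) allows $Y$ to grow only as $\mu^{1/2}$. Since $\Lambda$ is continuous, it first equals 1 at some $\mu_c$. There the symmetrized kernel $\Gamma w\cosh(x+x')/(s_rs_r')^{1/2}$ differs from $\Lambda_0w$ by a compact operator, because $x\to0$ and $s_r\to\gamma+\Gamma$ at infinity. As $\Lambda_0<1$, the value $\Lambda=1$ is an isolated eigenvalue. The kernel is positive, so by the Perron--Frobenius theorem the eigenvalue is simple and $m>0$. Uniqueness makes $m$ even, and Eq.~(\ref{ladder}) makes it bounded and continuous.

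Equations (\ref{born}) and (\ref{PQ}) also give
\[
P\,\mathrm{Re}A+Q\,\mathrm{Re}B=\Gamma\,\mathrm{Re}\,(e^\theta\,w*P+e^{-\theta}\,w*Q).
\]
On integration over $\Omega$ the scattering terms cancel, leaving the energy balance
\begin{equation}
\frac{\langle q^2\rangle}{\langle p^2\rangle}=\frac{\mu_c-\gamma}{\mu_c+\gamma}.
\label{standing}
\end{equation}
In particular $\mu_c>\gamma$ and $x\not\equiv0$. The cross-spectrum $X$ of $p$ and $q$ obeys a separate ladder equation, which implies $s_r|X|\le\Gamma w*|X|$. A nonzero $X$ would make $|X|$ a maximizer in Eq.~(\ref{Lambda}) with $\cosh(x+x')\equiv1$. Hence $X=0$, which justifies $S=P+Q$.

We now turn to the wings. From $\theta=O(1/\Omega)$ we have $M=\gamma+\Gamma-i\Omega+O(\Omega^{-2})$ and $d=\mu+O(\Omega^{-1})$. In $s=M-d^2/2M+O(\Omega^{-3})$ the term of order $1/\Omega$ is imaginary, so $s_r=\gamma+\Gamma+O(\Omega^{-2})$. The factor $\cosh(x+x')$ also has no first-order correction. For $n=e^{\beta\Omega}m$, Eq.~(\ref{ladder}) therefore reads
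\begin{equation}
n(\Omega)=\int F(\nu)\Big[1+O\Big(\frac{1+\nu^2}{\Omega^2}\Big)\Big]n(\Omega-\nu)\,d\nu ,
\label{renewal}
\end{equation}
where $F=\Lambda_0we^{\beta\nu}$. Equation (\ref{beta}) says that $F$ is a probability density. Its mean $\nu_\beta$ is positive.

To bound $n$, take $n_\pm=2\mp\Omega^{-1/2}$ for $\Omega\ge1$, with $n_+=1$ and $n_-=0$ for $\Omega<1$. The right side of Eq.~(\ref{renewal}) maps these functions to $n_\pm\mp\frac12\nu_\beta\Omega^{-3/2}+O(\Omega^{-2})$. Beyond some $\Omega=L$, then, $n_+$ is a supersolution and $n_-$ is a subsolution. We also take $L$ so large that the kernel of Eq.~(\ref{ladder}), divided by $s_r$, has integral at most $\Lambda_1<1$ for $\Omega>L$. Choose $c_\pm>0$ such that $c_-n_-\le n\le c_+n_+$ for $\Omega\le L$. The positive parts of $e^{-\beta\Omega}(n-c_+n_+)$ and $e^{-\beta\Omega}(c_-n_--n)$ are bounded, and the supremum of each is at most $\Lambda_1$ times itself. Both vanish, so the bounds on $n$ hold for all $\Omega$.

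It follows that $n=F*n+j$, where $j$ is continuous and $O(\Omega^{-2})$. Since $n(-\infty)=0$ and $\nu_\beta>0$, iteration gives $n=\sum_{l\ge0}F^{*l}*j$. The renewal theorem on the whole line \cite{Feller} states that, for a probability density $F$ with finite positive mean $\nu_\beta$ and such a $j$, this sum tends to $\nu_\beta^{-1}\int j\,d\Omega$ as $\Omega\to+\infty$. The limit is at least $2c_->0$. This proves Eq.~(\ref{tail}).

The same solution describes the oscillons. By Eq.~(\ref{standing}), when $\mu_c$ is close to $\gamma$ the surface is nearly $p\cos\omega_0t$. Its maxima and minima are humps oscillating in two opposite phases, as observed in Ref.~\cite{Shats}. For any $\mu_c$, $p$ is the surface seen stroboscopically, and we identify oscillons with its extrema. To the accuracy of the ladder approximation, $p$ is a Gaussian superposition of waves with $k=k_0$ \cite{Berry}. Over distances of a few wavelengths,
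\begin{equation}
\langle p(\mathbf r,t)\,p(0,0)\rangle=J_0(k_0r)\int P(\Omega)e^{-i\Omega t}d\Omega .
\label{corr}
\end{equation}
Such a field obeys the Helmholtz equation, so the azimuthally averaged profile of every oscillon is $J_0(k_0r)$. Its full width at half height is $3.04/k_0$, or 4.2 mm at 60 Hz. The humps reported in Ref.~\cite{Shats} are about 4 mm across. The profile does not depend on the flow, while $\beta$ does. The bound second harmonic is quadratic in the Gaussian field, so its line is $S*S$, with wings $|\Omega|e^{-\beta|\Omega|}$ of the same slope.

We calculate the mobility by the method of Longuet-Higgins \cite{LH}. An extremum moves with velocity $\mathbf v=-H^{-1}\nabla\partial_tp$, where $H$ is the Hessian of $p$. Normalize $\langle p^2\rangle=1$ and let $\Delta^2=\int\Omega^2P\,d\Omega$. By Eq.~(\ref{corr}), $\nabla\partial_tp$ is independent of $p$, $\nabla p$ and $H$, and each of its components has variance $k_0^2\Delta^2/2$. The eigenvalues of $H$ are $-k_0^2(p\pm\zeta)/2$, where $\zeta^2$ is independent of $p$ and exponentially distributed with unit mean. The velocity of an oscillon of height $p$ and ellipticity $\zeta$ is thus Gaussian, with r.m.s. components $\sqrt2\Delta/k_0|p\pm\zeta|$ along its principal axes. Taller oscillons move more slowly.

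Extrema have $|p|>\zeta$ and occur with a density proportional to $\det H$. Nearly flat extrema, which are being created or destroyed, make the plain mean square speed diverge logarithmically. We therefore weight each oscillon by its curvature $\det H$, and obtain
\[
u_{\rm osc}^2=\frac{4\Delta^2}{k_0^2}\,
\frac{\langle p^2+\zeta^2\rangle_{|p|>\zeta}}{\langle(p^2-\zeta^2)^2\rangle_{|p|>\zeta}} .
\]
Integration over $\zeta^2$ turns the numerator into $\langle p^2+1-(1+2p^2)e^{-p^2}\rangle$ and the denominator into $\langle p^4-2p^2+2-2e^{-p^2}\rangle$. The Gaussian averages give
\begin{equation}
u_{\rm osc}=2\Big(\frac{6\sqrt3-5}{9\sqrt3-6}\Big)^{1/2}\frac\Delta{k_0}=1.50\,\frac\Delta{k_0}.
\label{mobility}
\end{equation}
This makes the link between mobility and broadening quantitative for a dense ensemble in which oscillons merge and split. A rigidly translating pattern would have $\sqrt2$ in place of $1.50$, so kinematic estimates of the width are accurate even though the motion is not a translation.

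Equations (\ref{w})--(\ref{PQ}) and (\ref{mobility}) determine the mobility from the flow. The result is explicit for weak scattering, $\Gamma\to0$ at fixed $w$. By Eq.~(\ref{Y}), $\Gamma Y\to0$. Hence $\mu_c\to\gamma$, $A\to-i\Omega$ and $B\to2\gamma-i\Omega$. Because $A=A(0)-i\Omega[1+o(1)]$ with $A(0)>0$, the ratio $e^{2x}/s_r$ is uniformly $O(1+|\Omega|^{-3/2})$. Equations (\ref{PQ}) and (\ref{standing}) then show that the power collects at $\Omega=0$, so that $w*P\to w$ and $w*Q\to0$. With $R=(\Omega^2+4\gamma^2)^{1/2}$, the limits are $e^{2x}=R/|\Omega|$ and $2s_r^2=|\Omega|(R-|\Omega|)$. The second moment of Eq.~(\ref{PQ}) gives
\begin{equation}
\Delta^2\simeq\frac\Gamma{2\gamma}\int w(\Omega)\,R\,\Big[\frac{|\Omega|(R+|\Omega|)}2\Big]^{1/2}d\Omega .
\label{weak}
\end{equation}
This equals $\Gamma\gamma^{1/2}\int w|\nu|^{1/2}d\nu$ when the eddy frequencies are small compared with $\gamma$, and $(\Gamma/2\gamma)\int w\nu^2d\nu$ when they are large.

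A steady flow can be treated at any $\Gamma$. The convolutions then drop out, and Eqs.~(\ref{born}) become
\[
\gamma-i\Omega=\mu\coth\theta-2\Gamma\cosh\theta,\qquad s=\frac\mu{\sinh\theta}-\Gamma .
\]
By Eq.~(\ref{ladder}), power can reside only at frequencies where $s_r=\Gamma\cosh2x$. With $D=\sinh^2x+\sin^2y$, this condition and the real part of the first equation read
\begin{gather*}
\mu\sinh x\cos y=2\Gamma D\cosh^2x,\\
\gamma=\mu\sinh x\cosh x/D-2\Gamma\cosh x\cos y .
\end{gather*}
They combine to $\tanh x=\gamma/\mu$ and $\gamma\cos y=2\Gamma D\cosh x$. Thus $\gamma\ge2\Gamma\cosh x\sinh^2x$, with equality only for $y=0$, that is, for $\Omega=0$. The lowest possible $\mu$ is therefore given by
\begin{equation}
(\mu_c^2-\gamma^2)^{3/2}=2\Gamma\gamma\mu_c ,
\label{steady}
\end{equation}
and at this threshold all the power is at $\Omega=0$. A steady flow raises the threshold and disorders the pattern, yet in the kinetic limit it gives $\Delta=u_{\rm osc}=0$. Oscillons are not carried by the eddies. They move because the eddies change.

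These results support the connection between mobility and broadening proposed in Ref.~\cite{Shats}, but they assign the exponential wings to multiple scattering and not to the oscillon profile. A $\mathrm{sech}^2$ fit captures the wings, while the top of the line is not universal. The line collapses when the flow stops or becomes steady. This agrees with the absence of particle transport in ripples ordered by proteins \cite{Francois13}, and suggests an interpretation of the line narrowing produced by rigid surface films \cite{Kharbedia}. We have not calculated how the ripples generate the flow or how a film suppresses it. The isolated oscillons of viscous liquids, and strongly driven ripples dominated by wave--wave scattering, are also outside the present theory. Equation (\ref{beta}) has no adjustable parameter and remains to be tested. This could be done near threshold with an independently stirred flow, such as that of Ref.~\cite{Gutierrez}.

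The closest earlier theories concern spin waves. Zakharov and L'vov \cite{ZL} used a diagram technique to find the parametric threshold in the presence of static impurities, and Krutsenko, L'vov and Melkov \cite{KLM} related exponential lines to four-wave scattering. Equations (\ref{born}) are analogous to those for magnetic impurities in a superconductor \cite{AG}, with the flow breaking the pairs of counter-propagating waves. Frequency diffusion by unsteady flows is known for freely propagating waves \cite{Dong}. Here it is combined with parametric pumping and damping, which select a stationary line. Since the proof uses the fluid only through $\gamma$ and the function $\Gamma w$, the same law holds for any parametrically driven field that obeys Eqs.~(\ref{born}) and (\ref{ladder}).

\end{document}
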